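\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\ga}{\gamma}
\newcommand{\Ua}{U_q(\wh{\g'})}
\newcommand{\Ub}{U_q(\wh{\g''})}
\newcommand{\UL}{U_q({}^L\wh{\g})}
\newcommand{\tw}{\chi_q^{\sigma}}
\newcommand{\fo}{{}^{\on{f}}\chi_q}
\newcommand{\ch}{\on{ch}}
\newcommand{\Tr}{\on{Tr}}

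\begin{document}

\title[Spaces of states of folded integrable models]{Twining
  $q$-characters and the spaces of states of folded integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel, Hernandez and Reshetikhin attached a folded quantum
integrable model to each non-simply laced simple Lie algebra $\g$.
They conjectured that its spaces of states underlie representations of
the Langlands dual algebra $U_q({}^L\widehat{\g})$. We construct these
representations for all simple tensor products of
Kirillov--Reshetikhin modules and for symmetric cluster monomials. For
products of fundamental modules and generic parameters, we prove that
the spectrum is simple and that the Langlands dual representation
fills the whole invariant subspace. This disproves the first part of
their conjecture in every type. Finally, we show that the second part,
with the highest monomial they prescribe, does not extend to all
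simple modules: it fails in types $B_n$, $n\geq 3$, and $F_4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Folded integrable models}

Let $\g$ be a non-simply laced simple Lie algebra. It is the fixed
subalgebra of a diagram automorphism $\sigma$, of order $d\in\{2,3\}$,
of a simply-laced Lie algebra $\g'$. Requiring the Bethe roots of the
XXZ-type model of $\Ua$ to be $\sigma$-symmetric produces the {\em
folded Bethe Ansatz equations}, which also describe Miura
$(G,q)$-opers \cite{FKSZ}. Throughout the paper $q\in\C^\times$ is not
a root of unity.

Frenkel, Hernandez and Reshetikhin \cite{FHR} proposed a model whose
spectrum is governed by these equations. Let $W$ be a simple
finite-dimensional $\Ua$-module with $\sigma$-invariant highest
monomial. We call such modules {\em symmetric}. The automorphism
$\sigma$ induces an operator $\wh\sigma$ on $W$. The commuting
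$Q$-operators $Q_j^\pm(z,u)$ of \cite{FH} also act on $W$. Here $j$ is
a node of the Dynkin diagram of $\g'$ and $u$ is a $\sigma$-invariant
element of the Cartan subgroup. The {\em invariant subspace}
$W(u)\subset W$ is the sum of the joint generalized eigenspaces on
which $Q^\pm_j$ and $Q^\pm_{\sigma(j)}$ have equal eigenvalues for all
$j$. Its counterpart at $u=0$ is the sum $\wt W$ of the $\ell$-weight
spaces with $\sigma$-invariant $\ell$-weights. Both spaces are graded
by the weights of the Langlands dual Lie algebra $^L\g$.

\begin{conj}[{\cite[Conjectures 5.15 and 5.16]{FHR}}]
Let $W$ be symmetric and $u$ generic.
\begin{itemize}
\item[(i)] The graded spaces $W(u)$ and $\wt W$ are isomorphic.
\item[(ii)] Some subspace $\ol W(u)\subset W(u)$, stable under the
  semisimple parts $Q_j^{\pm,\on{ss}}(z,u)$, is isomorphic as a graded
  space to a $\UL$-module $M(W)$ independent of $u$.
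\item[(iii)] The twisted $q$-character of $M(W)$ and the folded
  $q$-character of $W$ are specializations of the same interpolating
  $(q,t)$-character.
\end{itemize}
\end{conj}

Part (iii) ties $M(W)$ to $W$; without it, $M(W)=0$ would satisfy
(ii). It forces the highest monomials of $W$ and $M(W)$ to have the
same spectral parameters up to roots of unity (see Section
\ref{third}).

Apart from examples, the result of \cite{FHR} in this direction is
Theorem 6.13 there. It treats the {\em $\sigma$-fundamental} modules
$L(\wt Y_{i,a})$, where $\wt Y_{i,a}$ is the product of the $Y_{j,a}$
over a $\sigma$-orbit of nodes. Assuming a positivity conjecture, it
embeds $M(W)$ into $\wt W$. The passage from $\wt W$ to $W(u)$ is left
to (i). We know of no later progress on (i) or (ii).

\subsection{Construction of the spaces of states}

Our starting point is that the trace of $\wh\sigma$ on $W(u)$ is much
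easier to control than the dimension of $W(u)$. We compute it by means
of the {\em twining $q$-character}, which records the traces of
$\wh\sigma$ on $\ell$-weight spaces.

\begin{thm}\label{main1}
Let $W$ be symmetric, and let $u$ be any $\sigma$-invariant twist at
which the $Q$-operators are defined.

(1) The graded trace of $\wh\sigma$ on $W(u)$ is independent of $u$
and is the character of a virtual $\UL$-module.

(2) Suppose that $W$ is a tensor product of Kirillov--Reshetikhin (KR)
modules, or a symmetric cluster monomial (Definition
\ref{defcluster}). Then this trace is the character of a $\UL$-module
$M(W)$, which is respectively a tensor product of KR modules or a
simple module. There is a subspace $\ol W(u)\subset W(u)$, stable
under the $Q_j^{\pm,\on{ss}}(z,u)$ and fixed pointwise by $\wh\sigma$,
which is isomorphic to $M(W)$ as a graded space. There is also a
graded embedding of $M(W)$ into $\wt W$.
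\end{thm}

Thus (ii) holds for these modules. The highest monomial of $M(W)$
always matches that of $W$. For $\sigma$-fundamental $W$ we recover
the module of \cite[Theorem 6.13]{FHR}, with neither the positivity
conjecture nor (i).

\subsection{The size of the invariant subspace}

For spin chains built from fundamental modules, including the
homogeneous ones, we determine $W(u)$ exactly.

\begin{thm}\label{main2}
Fix nodes $i_1,\ldots,i_N$ of the Dynkin diagram of $\g$ and numbers
$a_1,\ldots,a_N\in\C^\times$ of equal modulus. For all but finitely
many $q$, the module $W=\bigotimes_k L(\wt Y_{i_k,a_k})$ is simple and
the following holds for generic $u$. The $Q$-operators have simple
joint spectrum on each weight space of $W$, the operator $\wh\sigma$
is the identity on $W(u)$, and
$$
W(u)\simeq M(W)
$$
as graded spaces. For these $q$, the same is true for generic
$(a_1,\ldots,a_N)\in(\C^\times)^N$.
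\end{thm}

So for these modules there is no need to choose a subspace $\ol W(u)$.
On the other hand, $\wt W$ is often larger than $M(W)$. Hence {\em (i)
is false for every $\g$}, and for $\g=C_3$ it fails even for a
$\sigma$-fundamental module (Sections \ref{first} and \ref{second}).

\subsection{General simple modules}

It remains to ask whether (ii) and (iii) hold for every symmetric
module. They do not.

\begin{thm}\label{main3}
Let $\g$ be of type $B_n$, $n\geq3$, or $F_4$. Label by $2$ the
trivalent node of $\g'$, by $1$ its $\sigma$-fixed neighbor, and by
$3,4$ its other neighbors. For
$$
W=L(Y_{2,1}Y_{1,q^3}Y_{3,q^3}Y_{4,q^3}Y_{2,q^6}),
$$
no $\UL$-module $M(W)$ satisfies both (ii) and (iii).
\end{thm}

\subsection{Connection to earlier work}

That traces of diagram automorphisms give characters of a dual Lie
algebra goes back to Jantzen \cite{J}. See \cite{FSS} for highest
weight modules over Kac--Moody algebras and \cite{Lu} for canonical
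bases. The closest precursor of our Theorem \ref{KR} is the work of
Naito and Sagaki \cite{NS}, who built crystals of twisted affine type
from fixed points in products of KR crystals. Henderson and Licata
\cite{HeL} studied the corresponding fixed loci in quiver varieties.

The cluster structure on the folded character ring is due to Jang, Lee
and Oh \cite{JLO}. For its compatibility with the identification of
variables along orbits, see \cite{Du,De,JO}. We compare it with a
different operation, the trace on the Langlands dual side. To pass
from untwisted to twisted algebras we use \cite{H2,KKKO,FQ,NW}. The
idea of deducing simple spectrum from a cyclic vector and a Hermitian
form is taken from work on Gaudin models \cite{FFR} and on Yangians of
type $A$ \cite{KMR}.

\subsection{Plan of the paper}

Section \ref{setup} collects notation and the results that we quote.
In Section \ref{twining} we introduce twining $q$-characters and
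compute them for KR modules and cluster monomials. In Section
\ref{bounds} we bound $W(u)$ from both sides and prove Theorem
\ref{main1}. Theorem \ref{main2} is proved in Section \ref{simple}.
Section \ref{examples} contains the counterexamples, including the
proof of Theorem \ref{main3}.

\section{Notation and setup}\label{setup}

\subsection{Lie algebras involved}

Two simply-laced Lie algebras are attached to $\g$. Let $I$ be the set
of nodes of the Dynkin diagram of $\g$.

\begin{itemize}
\item $\g'$ has the set of nodes $I'$, the Cartan matrix $C'$ and the
  automorphism $\sigma$, with $(\g')^\sigma=\g$. The orbit in $I'$
  over $i\in I$ is denoted by $O'_i$.
\item $\g''$ has the set of nodes $I''$, the Cartan matrix $C''$ and
  an automorphism $\tau$, with $(\g'')^\tau={}^L\g$. The orbit over
  $i$ is denoted by $O''_i$. We have $|O'_i|\,|O''_i|=d$.
\item $^L\wh\g$ is the twisted affine algebra of the pair
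  $(\g'',\tau)$.
\end{itemize}

For $\g=B_n,C_n,F_4,G_2$ we have $\g'=D_{n+1},A_{2n-1},E_6,D_4$ and
$\g''=A_{2n-1},D_{n+1},E_6,D_4$, respectively. Two nodes of one orbit
are never adjacent. The Cartan matrix of $^L\g$ is
\begin{equation}\label{cartan}
{}^LC_{ki}=\sum_{j\in O'_i}C'_{k'j}=\sum_{j\in O''_k}C''_{ji''}
\qquad (k'\in O'_k,\ i''\in O''_i).
\end{equation}
We identify $\sigma$-invariant $\g'$-weights with $^L\g$-weights by
$\sum_{j\in O'_i}\omega_j\mapsto\omega_i$. Characters of graded spaces
are compared coefficient by coefficient.

\subsection{Reminder on $q$-characters}

All modules are finite-dimensional and of type $1$. For $\g'$ and
$\g''$ we use the $q$-character $\chi_q(V)=\sum_\mu\dim(V_\mu)\,\mu$
of \cite{FR,FM}. Here $\mu$ runs over the Laurent monomials in the
$Y_{j,a}$, and $V_\mu$ is the corresponding $\ell$-weight space. We
write $L(m)$ for the simple module with highest monomial $m$, and
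$$
A_{j,a}=Y_{j,aq}Y_{j,aq^{-1}}\prod_{l\sim j}Y_{l,a}^{-1}.
$$
The KR modules are
$W^{(j)}_{k,a}=L(Y_{j,a}Y_{j,aq^2}\cdots Y_{j,aq^{2k-2}})$. We need
two standard facts.

\begin{itemize}
\item[(R1)] Let $J$ be a set of nodes and $\Lambda$ the weight of $m$.
  The sum of the weight spaces of $L(m)$ with weights in
  $\Lambda-\sum_{j\in J}\Z_{\geq0}\alpha_j$ is a simple module over
  the quantum affine algebra of the subdiagram $J$. Its highest
  monomial is obtained from $m$ by omitting the $Y_{l,a}$ with
  $l\notin J$ \cite{CP2}.
\item[(R2)] Every monomial of $\chi_q(W^{(j)}_{k,a})$ other than the
  highest one equals the highest monomial times
  $A_{j,aq^{2k-1}}^{-1}$ times a product of variables
  $A_{l,aq^r}^{-1}$, $r\in\Z$ \cite{N2,H1}.
\end{itemize}

The $\sigma$-invariant monomials for $\g'$ are the monomials in
$\wt Y_{i,a}=\prod_{j\in O'_i}Y_{j,a}$. By \eqref{cartan},
$$
\wt A_{i,a}:=\prod_{j\in O'_i}A_{j,a}
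=\wt Y_{i,aq}\wt Y_{i,aq^{-1}}\prod_{k\neq i}\wt Y_{k,a}^{\,{}^LC_{ki}}.
$$
For a $\Ub$-module $V$, define the {\em folded $q$-character} $\fo(V)$
by substituting $Y_{j,a}\mapsto\wt Y_{i,a}$, $j\in O''_i$, in
$\chi_q(V)$. Again by \eqref{cartan}, this substitution sends
$A_{j,a}$ to $\wt A_{i,a}$. The description of the image of $\chi_q$
in \cite{FM} therefore shows that $\fo(V)$ lies in
$$
\mc K=\bigcap_{i\in I}\mc K_i,\qquad
\mc K_i=\C\big[\wt Y_{k,a}^{\pm1},\
\wt Y_{i,a}(1+\wt A_{i,aq}^{-1})\big]_{k\neq i,\ a\in\C^\times}.
$$
This is the folded character ring of $^L\g$ from \cite{FHR}, with
arbitrary spectral parameters.

The ring $\mc K_i$ has the basis
$E_i(\mu)=\mu\prod_a(1+\wt A_{i,aq}^{-1})^{n_a}$, where $\mu$ runs
over the monomials in which the exponents $n_a$ of the $\wt Y_{i,a}$
are non-negative. Hence, as in \cite{FM} and
\cite[Proposition 3.3]{FHR}:

\begin{itemize}
\item[(R3)] Every monomial of maximal weight in an element of $\mc K$
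  is dominant. In particular, an element of $\mc K$ is determined by
  the coefficients of its dominant monomials.
\end{itemize}

\subsection{Twisted affine algebras}

Twisted $q$-characters of $\UL$-modules are Laurent polynomials in
variables $Z_{i,a}$ \cite{H2}. Choose nodes $j_i\in O''_i$ and a
primitive $d$-th root of unity $\eta$, and set
$$
\pi(Y_{\tau^r(j_i),a})=
\begin{cases}Z_{i,\eta^ra}&\text{if }|O''_i|=d,\\
Z_{i,a^d}&\text{if }|O''_i|=1.\end{cases}
$$
The following result is due to Negu\c{t} and Wang
\cite[Theorem 1.4]{NW}. It was proved earlier for KR modules in
\cite{H2}, and for $\g''$ of classical type and $d=2$ in
\cite{KKKO,FQ}.

\begin{thm}\label{transfer}
Let $V$ be a simple $\Ub$-module such that the spectral parameters of
its highest monomial lie in one coset of $q^\Z$. Then $\pi(\chi_q(V))$
is the twisted $q$-character of a simple $\UL$-module $V^{\on{tw}}$.
\end{thm}

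The character of $V^{\on{tw}}$ is thus obtained from $\fo(V)$ by
$\wt Y_{i,a}\mapsto e^{\omega_i}$.

A simple module factors as a tensor product according to the cosets of
its spectral parameters. One uses cosets of $q^\Z$ in the untwisted
case and of $\eta^\Z q^\Z$ in the twisted case. Hence the twisted
$q$-character of {\em every} simple $\UL$-module equals
$\pi(\chi_q(V))$ for some simple $\Ub$-module $V$.

\subsection{The $Q$-operators}

Permuting the Drinfeld generators by $\sigma$ defines a Hopf algebra
automorphism of $\Ua$. On a symmetric module $W$ there is a unique
operator $\wh\sigma$ which fixes the highest weight vector and
satisfies $\wh\sigma x\wh\sigma^{-1}=\sigma(x)$ for $x\in\Ua$. We have
$\wh\sigma^d=1$ and $\wh\sigma(W_\mu)=W_{\sigma(\mu)}$
\cite[Section 5]{FHR}.

Let $H$ be the $\sigma$-fixed part of the Cartan subgroup of the
simply-connected group of $\g'$. The $Q$-operators depend on $u\in H$
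through the values of the simple roots at $u$, and $u=0$ means the
origin in these coordinates. Let $\wt h_{j,-r}$, $r>0$, be obtained
from the Cartan--Drinfeld generators $h_{l,-r}$ by applying the
inverse of the quantum Cartan matrix at $q^r$. We quote the following
from \cite[Section 5]{FH} and \cite[Section 5]{FHR}.

\begin{itemize}
\item[(Q1)] The coefficients of the series $Q_j^\pm(z,u)$ are
  commuting operators on each weight space $W_\ga$. They are rational
  in $u$ and regular at $u=0$.
\item[(Q2)] $Q_j^+(z,0)=\exp\big(\sum_{r>0}z^r\wt h_{j,-r}/[r]_q\big)$.
  The joint generalized eigenspaces of these series are the
  $\ell$-weight spaces.
\item[(Q3)] $\wh\sigma Q_j^\pm(z,u)\wh\sigma^{-1}
  =Q^\pm_{\sigma(j)}(z,u)$.
\item[(Q4)] For finite-dimensional $V$, the eigenvalues of the
  transfer-matrix $t_V(z,u)$ on $W_\ga$ are determined by those of the
  $Q_j^+(z,u)$.
\end{itemize}

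We always assume that $u$ is not a pole of the $Q$-operators. By
``generic'' we mean, in addition, outside a proper Zariski closed
subset. We write $W_\ga(u)$ for the component of $W(u)$ of a
$\sigma$-invariant weight $\ga$.

\section{Twining $q$-characters}\label{twining}

\subsection{Definition and first properties}

An {\em equivariant module} is a $\Ua$-module $V$ with an operator $s$
such that $s^d=1$ and $sxs^{-1}=\sigma(x)$ for all $x$. Symmetric
modules are equivariant with $s=\wh\sigma$. Tensor products of
equivariant modules are equivariant.

\begin{defn}
The {\em twining $q$-character} of an equivariant module $V$ is
$$
\tw(V)=\sum_{\mu=\sigma(\mu)}\Tr(s|V_\mu)\,\mu\ \in\
\C[\wt Y_{i,a}^{\pm1}].
$$
\end{defn}

\begin{lem}\label{basic}
(1) $\tw(V\otimes V')=\tw(V)\tw(V')$.

(2) $\tw(V)=\sum_{m=\sigma(m)}c_m\tw(L(m))$, where $c_m$ is a sum of
$[V:L(m)]$ roots of unity.

(3) If $W$ is symmetric, then $\tw(W)$ has integer coefficients.
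\end{lem}

\begin{proof}
(1) The coproduct of $h_{j,r}$ equals
$h_{j,r}\otimes1+1\otimes h_{j,r}$ plus terms which are strictly
triangular with respect to the weight of the first factor \cite{FR}.
Filter $V\otimes V'$ by the height of that weight. The filtration is
stable under $s\otimes s'$ and under the $h_{j,r}$. In the associated
graded space, the $\ell$-weight space of $\mu$ is
$\bigoplus_{\nu\nu'=\mu}V_\nu\otimes V'_{\nu'}$. Only the summands
with $\nu$ and $\nu'$ both invariant contribute to the trace.

(2) Take a composition series of $V$ as an equivariant module. As $d$
is prime, Clifford theory leaves two possibilities for a factor. It
may be a sum of $d$ non-isomorphic simple modules permuted cyclically
by $s$, and then it contributes zero. Otherwise it is a symmetric
module $L(m)$, on which $s$ is a root of unity times $\wh\sigma$.

(3) This is clear for $d=2$. For $d=3$, every $\sigma$-invariant
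monomial is invariant under the full group $S_3$ of automorphisms of
the diagram $D_4$. So $S_3$ acts on $W$ and on each invariant
$\ell$-weight space. Characters of $S_3$ take integer values.
\end{proof}

\begin{prop}\label{inK}
For every equivariant module $V$ we have $\tw(V)\in\mc K$.
\end{prop}

\begin{proof}
Fix $i\in I$. Let $U_i$ be the subalgebra generated by all
$k_l^{\pm1}$ and $h_{l,r}$, and by the $x^\pm_{j,r}$ with $j\in O'_i$.
Take a composition series of $V$ under $U_i$ and $s$. As in Lemma
\ref{basic}(2), only the factors $S$ which are simple over $U_i$
contribute. The highest monomial $\mu$ of such a factor is
$\sigma$-invariant.

The nodes $j\in O'_i$ give commuting copies of $U_q(\wh{\sw}_2)$ in
$U_i$. As a module over their product, $S=\bigotimes_{j\in O'_i}L$ for
one simple $U_q(\wh\sw_2)$-module $L$. By Schur's lemma, $s$ acts as a
scalar $\zeta$ times the cyclic permutation of the factors.

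Write $\chi_q(L)=m_0P(A_a^{-1})$, where $m_0$ is the highest monomial
and $P$ is a polynomial in the variables $A_a^{-1}$. The $\ell$-weight
spaces of $S$ are the tensor products of $\ell$-weight spaces of $L$.
Their $\ell$-weights for $\g'$ are
$\mu\prod_{j\in O'_i}\nu_j(A_{j,a}^{-1})$, where the $\nu_j$ are
monomials of $P$ (see \cite[Section 3]{FM}). Such an $\ell$-weight is
invariant exactly when all $\nu_j$ coincide. The trace of the cyclic
permutation on a tensor power of a space $E$ is $\dim E$. So $S$
contributes
$$
\zeta\,\mu\,P(\wt A_{i,a}^{-1}).
$$
Now $\chi_q(L)$ is a linear combination of $q$-characters of tensor
products of fundamental modules, whose highest monomials have the form
$m_0\nu(A_a^{-1})$. Hence $\mu P(\wt A_{i,a}^{-1})$ is the same linear
combination of the elements
$E_i(\mu\,\nu(\wt A_{i,a}^{-1}))\in\mc K_i$.
\end{proof}

\begin{cor}\label{virtual}
If $W$ is symmetric, then $\tw(W)$ is a polynomial with integer
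coefficients in the folded $q$-characters of fundamental
$\Ub$-modules.
\end{cor}

\begin{proof}
By (R3), a monomial of maximal weight in $\tw(W)$ is dominant. It is
therefore the highest monomial of a product of folded fundamental
$q$-characters. Subtract an integer multiple of this product and
repeat. The process stops because only finitely many dominant weights
lie below a given one.
\end{proof}

\subsection{Kirillov--Reshetikhin modules}

For $i\in I$ set
$$
\mathbf W^{(i)}_{k,a}=\bigotimes_{j\in O'_i}W^{(j)}_{k,a}.
$$
Let $V^{(i)}_{k,a}$ be the KR module over $\Ub$ with the same $k$ and
$a$, attached to any node of $O''_i$.

\begin{thm}\label{KR}
The module $\mathbf W^{(i)}_{k,a}$ is simple, and
$\tw(\mathbf W^{(i)}_{k,a})=\fo(V^{(i)}_{k,a})$. Every symmetric
module $W$ which is a tensor product of KR modules has the form
$\bigotimes_r\mathbf W^{(i_r)}_{k_r,a_r}$, and
$$
\tw(W)=\prod_r\fo(V^{(i_r)}_{k_r,a_r}).
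$$
\end{thm}

\begin{proof}
Let $m=\wt Y_{i,a}\wt Y_{i,aq^2}\cdots\wt Y_{i,aq^{2k-2}}$. By (R2),
any other monomial of $\chi_q(\mathbf W^{(i)}_{k,a})$ is $m$ times a
product of variables $A^{-1}_{l,aq^r}$, in which the largest $r$ is at
least $2k-1$. For this $r$, some $Y_{l,aq^{r+1}}$ has negative
exponent. So $m$ is the only dominant monomial, and the module is
simple.

The same argument, with $\wt A$ in place of $A$, shows that $m$ is the
only dominant monomial of $\fo(V^{(i)}_{k,a})$. It has coefficient $1$
both there and in $\tw(\mathbf W^{(i)}_{k,a})$. These two elements are
equal by Proposition \ref{inK} and (R3).

Now let $W$ be as in the statement. By (R1) with $J=\{j\}$, the
$q$-strings of the factors attached to a node $j$ are pairwise in
general position. They are therefore determined by the $j$th Drinfeld
polynomial \cite{CP1}. So the same strings occur at $j$ and at
$\sigma(j)$. Since $W$ is simple, its factors may be reordered and
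grouped as claimed. The operator $\wh\sigma$ on $W$ is the tensor
product of those on the groups, and Lemma \ref{basic}(1) applies.
\end{proof}

\subsection{Cluster monomials}

Choose a function $\xi:I\to\{0,1\}$ with different values at adjacent
nodes, and pull it back to $I'$ and $I''$. Fix $n\geq1$. Let
$\mc C'_n$ and $\mc C''_n$ be the categories of $\Ua$- and
$\Ub$-modules whose composition factors have highest monomials in the
$Y_{j,q^{\xi_j+2r}}$, $0\leq r\leq n$. Their Grothendieck rings are
cluster algebras \cite{HL1,HL2}, and all cluster monomials are classes
of simple modules \cite{Q}.

The initial quiver has vertices $(j,r)$, frozen for $r=0$. Its arrows
are $(j,r)\to(j,r+1)$, and $(j,r)\to(l,r')$ whenever $l\sim j$ and
$\xi_l+2r'=\xi_j+2r-1$. The cluster variable at $(j,r)$ is the class
of $W^{(j)}_{n+1-r,\,q^{\xi_j+2r}}$. The exchange matrix has linearly
independent columns, and mutation preserves this property.

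The two initial seeds are invariant under $\sigma$ and $\tau$,
respectively. In both, the orbits of vertices are indexed by
$I\times\{0,\ldots,n\}$. We ignore arrows between frozen vertices.
Call an invariant quiver {\em admissible} if no arrow joins two
vertices of one orbit, and all arrows between any two orbits have the
same direction. Mutations at the vertices of an orbit then commute,
and their product gives an invariant seed.

\begin{defn}\label{defcluster}
Apply the same sequence of orbit mutations to both initial seeds,
passing only through admissible quivers. Let $(X'_v)$ and $(X''_w)$ be
the resulting clusters of simple modules. For an orbit $k$ set
$\mathbf X_k=\bigotimes_{v\in k}X'_v$, and choose a vertex $w_k\in k$
of the second quiver. A {\em symmetric cluster monomial} is a module
$W=\bigotimes_k\mathbf X_k^{\otimes e_k}$ with $e_k\geq0$. Its {\em
partner} is the simple $\Ub$-module
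$V=\bigotimes_k(X''_{w_k})^{\otimes e_k}$.
\end{defn}

For the preservation of admissibility under orbit mutations, see
\cite{Du,De}.

\begin{thm}\label{cluster}
If $W$ is a symmetric cluster monomial with partner $V$, then
$\tw(W)=\fo(V)$.
\end{thm}

\begin{proof}
Let $b'$ and $b''$ be the two exchange matrices. For orbits $l$ and
$k$, with $k$ mutable, and any $v_l\in l$, we have
\begin{equation}\label{bmatrix}
b_{lk}:=\sum_{w\in l}b''_{w,w_k}=\sum_{v\in k}b'_{v_l,v}.
\end{equation}
Indeed, this holds for the initial seeds by \eqref{cartan}. By
admissibility, the terms of each sum have the same sign. So both sums
change by the usual mutation rule under an orbit mutation.

Put $x_k=\fo(X''_{w_k})$. By Lemma \ref{basic}(1), it suffices to
prove that $\tw(\mathbf X_k)=x_k$ for all $k$. For the initial seeds
this is Theorem \ref{KR}. Assume that it holds for some pair of seeds.
Mutate at $k$, and mark the new objects by a star. Folding the
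exchange relation at $w_k$ gives
$$
x_kx_k^*=p_++p_-,\qquad p_\pm=\prod_lx_l^{\max(\pm b_{lk},0)}.
$$

The product of the exchange relations at all $v\in k$ has the form
$$
[\mathbf X_k][\mathbf X_k^*]=\prod_{v\in k}(P_v^++P_v^-).
$$
After expansion, the right hand side is a sum of cluster monomials.
They are distinct, because the columns of $b'$ are independent. Only
$\prod_vP_v^+$ and $\prod_vP_v^-$ are $\sigma$-invariant. By
\eqref{bmatrix}, their twining $q$-characters are $p_+$ and $p_-$.
Lemma \ref{basic} now gives
\begin{equation}\label{signs}
x_k\,\tw(\mathbf X_k^*)=\zeta_+p_++\zeta_-p_-
\end{equation}
for some roots of unity $\zeta_\pm$.

Let $R$ be the $\C$-span of the folded $q$-characters of objects of
$\mc C''_n$. It contains $\tw(L(m))$ for every symmetric $L(m)$ in
$\mc C'_n$. This follows by induction on the weight of $m$: apply
Theorem \ref{KR} and Lemma \ref{basic} to the product of
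$\sigma$-fundamental modules with highest monomial $m$.

By the Laurent phenomenon for $\mc C''_n$, the elements of $R$ are
Laurent polynomials in $x_k^*$ and the $x_l$, $l\neq k$. These
$|I|(n+1)$ elements are algebraically independent, since $R$ contains
as many folded fundamental $q$-characters with independent highest
monomials. By \eqref{signs},
$$
\tw(\mathbf X_k^*)-\zeta_-x_k^*
=(\zeta_+-\zeta_-)\frac{p_+x_k^*}{p_++p_-}
$$
must be such a Laurent polynomial. The $k$th column of $b$ is
non-zero, so $p_+$ and $p_-$ are distinct monomials. Hence
$\zeta_+=\zeta_-$ and $\tw(\mathbf X_k^*)=\zeta_-x_k^*$. Comparing the
coefficients of the highest monomial gives $\zeta_-=1$.
\end{proof}

\section{The invariant subspace}\label{bounds}

\subsection{The lower bound}

\begin{lem}\label{trace}
For a symmetric module $W$ and a $\sigma$-invariant weight $\ga$,
$$
\Tr(\wh\sigma|W_\ga(u))=\Tr(\wh\sigma|W_\ga)=\Tr(\wh\sigma|\wt W_\ga).
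$$
Hence the graded trace of $\wh\sigma$ on $W(u)$ is obtained from
$\tw(W)$ by $\wt Y_{i,a}\mapsto e^{\omega_i}$.
\end{lem}

\begin{proof}
By (Q3), $\wh\sigma$ permutes the joint generalized eigenspaces of the
$Q$-operators in $W_\ga$. It preserves exactly those contained in
$W_\ga(u)$, and the others do not contribute to the trace. The same
reasoning applies to $\ell$-weight spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Lemma \ref{trace}, Corollary \ref{virtual} and
Theorem \ref{transfer}. For part (2), set
$$
M(W)=\bigotimes_r\big(V^{(i_r)}_{k_r,a_r}\big)^{\on{tw}}
\qquad\text{or}\qquad M(W)=V^{\on{tw}},
$$
in the notation of Theorem \ref{KR} or Theorem \ref{cluster}. These
theorems and Lemma \ref{trace} give
\begin{equation}\label{trdim}
\Tr(\wh\sigma|W_\ga(u))=\dim M(W)_\ga .
\end{equation}

Let $F_\ga$ be the space of $\wh\sigma$-fixed vectors in $W_\ga(u)$.
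Since $d\leq3$, the eigenvalues of $\wh\sigma$ other than $1$ have
negative real part. So $\dim F_\ga\geq\dim M(W)_\ga$. As $\wh\sigma$
preserves each joint eigenspace of the $Q_j^{\pm,\on{ss}}(z,u)$ in
$W_\ga(u)$, the space $F_\ga$ has a basis of joint eigenvectors.
Choose $\dim M(W)_\ga$ of them for each $\ga$, and let $\ol W(u)$ be
their span. Finally, Lemma \ref{trace} also gives
$\dim\wt W_\ga\geq\dim M(W)_\ga$.
\end{proof}

\begin{rem}
For a product of $\sigma$-fundamental modules with spectral parameters
in $q^\Z$, statement (iii) holds as well. One multiplies the
interpolating characters of \cite[Proposition 6.10]{FHR}. For the
other modules in Theorem \ref{main1} we do not construct interpolating
characters. The identity $\tw(W)=\fo(V)$ relates the two
$q$-characters directly.\qed
\end{rem}

\subsection{The upper bound}

Define $W^+_\ga(u)\supset W_\ga(u)$ in the same way as $W_\ga(u)$, but
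using only the operators $Q_j^+$. By (Q2), $W^+_\ga(0)=\wt W_\ga$.

\begin{lem}\label{upper}
Fix a twist $u_0$, possibly $u_0=0$. Then
$\dim W_\ga(u)\leq\dim W^+_\ga(u_0)$ for generic $u$. In particular,
$\ch W(u)\leq\ch\wt W$ for generic $u$.
\end{lem}

\begin{proof}
Choose a finite linear combination $D(u)$ of the coefficients of the
series $Q_j^+(z,u)-Q^+_{\sigma(j)}(z,u)$ such that the generalized
kernel of $D(u_0)$ in $W_\ga$ is exactly $W^+_\ga(u_0)$. For every $u$
the operator $D(u)$ is nilpotent on $W_\ga(u)$. The generic rank of
$D(u)^{\dim W_\ga}$ is at least its rank at $u_0$.
\end{proof}

\section{Products of $\sigma$-fundamental modules}\label{simple}

In this section $W=\bigotimes_{k=1}^NL(\wt Y_{i_k,a_k})$. We assume
that no ratio $a_k/a_l$ equals $q^r$ with $2\leq r\leq h$, where $h$
is the Coxeter number of $\g'$. Then $W$ is simple \cite{FM}. For
fixed $a_k$, this assumption excludes finitely many $q$.

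\subsection{A cyclic vector at $u=0$}

Let $\mc H$ be the algebra generated by the $h_{j,-r}$, $r>0$.

\begin{lem}\label{cyclic}
For every $\ell$-weight $\mu$, the dual space $W_\mu^*$ is a cyclic
$\mc H$-module.
\end{lem}

\begin{proof}
A simple product of fundamental modules is a standard module in the
sense of Nakajima \cite{N1,VV}. By \cite[Section 13]{N1},
$W_\mu^*\simeq H^*(\mathfrak M_\mu,\C)$, where $\mathfrak M_\mu$ is a
graded quiver variety. It is open and closed in the fixed locus of a
torus acting on a Nakajima quiver variety $\mathfrak M$. (If the $a_k$
meet several cosets of $q^\Z$, the torus scales the corresponding
parts of the framing independently.)

On $\mathfrak M_\mu$ the tautological bundles split into summands
$\mc V_{j,b}$, $b\in\C^\times$. Up to an additive constant and a
non-zero factor, $\wt h_{j,-r}$ acts as multiplication by
$$
\sum_bb^{-r}\sum_xe^{-rx},
$$
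where $x$ runs over the Chern roots of $\mc V_{j,b}$. The functions
$r\mapsto b^{-r}r^n$ are linearly independent. So the image of $\mc H$
contains multiplication by every component of the Chern character of
every $\mc V_{j,b}$.

By McGerty and Nevins \cite[Corollary 1.4]{MN}, the torus-equivariant
cohomology of $\mathfrak M$ is generated by tautological classes. By
the localization theorem, $H^*(\mathfrak M_\mu,\C)$ is then generated
by the Chern classes of the $\mc V_{j,b}$. Thus $1$ is a cyclic
vector.
\end{proof}

\subsection{Simplicity of the spectrum}

Let $\mc R$ be the universal $R$-matrix. Let
$\mc B(u)\subset\on{End}W$ be the commutative algebra generated by the
coefficients of the transfer-matrices
$t_V(z,u)=\Tr_{V(z)}(u\mc R)$, where $V$ runs over the fundamental
modules.

\begin{lem}\label{cyclicu}
For generic $u$, each $W_\ga^*$ is a cyclic $\mc B(u)$-module.
\end{lem}

\begin{proof}
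Divide $t_V(z,u)$ by the value at $u$ of the lowest weight of $V$. The
result is regular at $u=0$. Its value there is the diagonal matrix
coefficient of $\mc R$ on the lowest weight vector of $V$. In the
triangular factorization of $\mc R$, only the Cartan factors
contribute to this coefficient (see \cite[Section 3]{FR} and
\cite[Section 7]{FH}). The lowest monomial of $V$ has the form
$Y_{j,b}^{-1}$. So on $W_\ga$ the value is a non-zero multiple of
$$
\exp\Big((q-q^{-1})\sum_{r>0}\wt h_{j,-r}(bz)^r\Big).
$$
All $j\in I'$ occur, so the coefficients of these series generate
$\mc H$. The algebra $\mc H$ separates $\ell$-weights. By Lemma
\ref{cyclic}, it therefore has a cyclic vector in $W_\ga^*$. This
vector remains cyclic for generic $u$.
\end{proof}

Let $R(z)$ be the $R$-matrix on $V(z)\otimes W$, normalized to fix the
product of the highest weight vectors. It is rational in $z$ and
differs from $\mc R$ by a scalar series. Thus $\mc B(u)$ is also
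generated by the values of $\Tr_V(uR(z))$ on any infinite set of
regular points $z$.

\begin{lem}\label{unitary}
Suppose that the $a_k$ have equal modulus, that $q$ is a sufficiently
large real number, and that $u$ lies in the maximal compact subgroup
of $H$. Then $\mc B(u)$ is diagonalizable.
\end{lem}

\begin{proof}
Define an antilinear anti-involution on the Drinfeld--Jimbo generators
by
$$
e_j^*=qk_jf_j,\qquad f_j^*=qk_j^{-1}e_j,\qquad k_j^*=k_j
\qquad(j\in I'\cup\{0\}).
$$
It commutes with the coproduct $\Delta(e_j)=e_j\otimes1+k_j\otimes
e_j$, $\Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j$. Hence tensor
products of unitary modules are unitary.

Kashiwara's fundamental modules \cite{K} are the $L(Y_{j,\pm q^n})$,
with an integer $n$ independent of $j$. Each has an invariant form for
which the global basis is orthonormal modulo $q^{-1}$; see
\cite[Sections 3 and 4]{N3}, where the parameter is our $q^{-1}$. So
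these modules are unitary for large $q$. They remain unitary after a
spectral shift of modulus $1$. A common shift of the $a_k$, or a shift
of $V$, only rescales $z$. We may therefore assume that $W$ and $V$
are unitary.

For all but finitely many $z$ with $|z|=1$, the unitary modules
$V(z)\otimes W$ and $W\otimes V(z)$ are simple. By Schur's lemma, the
normalized isomorphism between them is an isometry. Hence
$R(z)^*=R(z)^{-1}$, and
$$
\Tr_V\big(uR(z)\big)^*=\Tr_V\big(u^{-1}R(z)^{-1}\big).
$$
The antipode $S$ satisfies $(S\otimes\on{id})(\mc R)=\mc R^{-1}$. So
the right hand side is, up to a scalar series, the transfer-matrix of
the dual module of $V$. That module is again fundamental. Thus the
commutative algebra $\mc B(u)$ is closed under adjoints, and it
consists of normal operators.
\end{proof}

\begin{prop}\label{spectrum}
Fix $a_k$ of equal modulus. For all but finitely many $q$ and generic
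$u$, the algebra $\mc B(u)$ has simple spectrum on each weight space
of $W$. For these $q$ the same holds for generic $(a_1,\ldots,a_N)$.
\end{prop}

\begin{proof}
In the global bases, the normalized $R$-matrices of pairs of
fundamental modules are rational in $q$ and in the spectral parameter.
The matrix $R(z)$ is a product of such matrices. So the Taylor
coefficients of $\Tr_V(uR(z))$ are rational in $q$, and are Laurent
polynomials in the $a_k$ and $u$.

Take $q$ real, large and transcendental. The maximal compact subgroup
is Zariski dense in $H$, so some $u$ satisfies both Lemma
\ref{cyclicu} and Lemma \ref{unitary}. A diagonalizable commutative
algebra with a cyclic vector has simple spectrum. Hence some linear
combination of the Taylor coefficients has non-zero discriminant on
$W_\ga$ at this point. For the given $a_k$, this discriminant is a
non-zero rational function of $(q,u)$. For all but finitely many $q$
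it is then a non-zero function of $u$, and so also a non-zero function
of $(a_1,\ldots,a_N,u)$.
\end{proof}

\subsection{Counting the invariant eigenlines}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $q$ and the $a_k$ as in Proposition \ref{spectrum}, and let $\ga$
be a $\sigma$-invariant weight. By (Q4), for generic $u$ the
$Q_j^+(z,u)$ have simple spectrum on each weight space. Their
eigenlines are also eigenlines of the $Q_j^-(z,u)$. By (Q3), both
$W_\ga(u)$ and $W^+_\ga(u)$ equal the sum of the $\wh\sigma$-stable
eigenlines in $W_\ga$.

For $u$ near $0$, (Q1) and (Q2) give a decomposition
$W_\ga=\bigoplus_\mu E_\mu(u)$ into sums of generalized eigenspaces.
It is holomorphic in $u$, with $E_\mu(0)=W_\mu$ and
$\wh\sigma E_\mu(u)=E_{\sigma(\mu)}(u)$. Stable eigenlines occur only
in the $E_\mu(u)$ with $\mu$ invariant. For such $\mu$, the trace of
$\wh\sigma$ on $E_\mu(u)$ is constant in $u$. So it equals the
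coefficient $c_\mu$ of $\mu$ in $\tw(W)$. By Theorem \ref{KR},
$c_\mu\geq0$.

By Lemma \ref{cyclic}, $W_\mu^*$ is a cyclic module over a local
algebra. Its non-cyclic vectors therefore form a hyperplane, and some
eigenvector $\varphi$ of $\wh\sigma$ is cyclic. Extend $\varphi$ by
zero on the other $\ell$-weight spaces, and write
$\varphi\circ\wh\sigma=\zeta\varphi$. For small $u$, the restriction
of $\varphi$ is a cyclic vector of $E_\mu(u)^*$ for the $Q_j^+(z,u)$.
So it vanishes on no eigenline in $E_\mu(u)$. Consequently $\wh\sigma$
acts by the same root of unity $\zeta$ on every stable eigenline in
$E_\mu(u)$.

Take $u=u_0$ small and generic, and let $n_\mu$ be the number of these
lines. Then $n_\mu\zeta=c_\mu$, so $n_\mu=c_\mu$. Summing over $\mu$
gives
$$
\dim W^+_\ga(u_0)=\dim M(W)_\ga.
$$
By Lemma \ref{upper}, $\dim W_\ga(u)\leq\dim M(W)_\ga$ for generic
$u$. In view of \eqref{trdim}, equality holds and $\wh\sigma$ is the
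identity on $W_\ga(u)$.
\end{proof}

\section{Examples}\label{examples}

In the first two examples, $u$ is generic and $q$ lies outside the
finite set in Theorem \ref{main2}.

\subsection{First example: the square of a $\sigma$-fundamental
  module}\label{first}

Let $\g$ be arbitrary, and choose $i$ with $|O'_i|=d$. Let
$W=L(\wt Y_{i,1})^{\otimes2}$, with highest weight $\Lambda$, and let
$\ga=\Lambda-\sum_{j\in O'_i}\alpha_j$. The space $W_\ga$ has
dimension $2^d$. Its only $\ell$-weight is
$\wt Y_{i,1}^2\wt A_{i,q}^{-1}$, which is invariant. The module $M(W)$
is the square of a fundamental module, and $\Lambda-\ga$ is the $i$th
simple root of $^L\g$. By Theorem \ref{main2},
$$
\dim W_\ga(u)=2<2^d=\dim\wt W_\ga.
$$
So (i) fails in every type. For $\g=C_2$ this is the module of
\cite[Section 7.5]{FHR}. There $\dim\wt W=54$, whereas $\dim W(u)=36$.

\subsection{Second example: the module $L(Y_{2,1}Y_{4,1})$ over
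  $U_q(A_5^{(1)})$}\label{second}

Here $\g=C_3$, and $W=L(Y_{2,1})\otimes L(Y_{4,1})$ is
$\sigma$-fundamental. The monomials of $L(Y_{2,1})$ are indexed by the
Young diagrams $\lambda\subset(4,4)$:
$$
\mu_\lambda=Y_{2,1}\prod_{(r,c)\in\lambda}A^{-1}_{2+c-r,\,q^{r+c-1}}.
$$
Those of $W$ are the products $\mu_\lambda\,\sigma(\mu_\nu)$. Such a
product is invariant exactly when $\mu_\lambda/\mu_\nu$ is invariant.
This is an equivalence relation on the $15$ diagrams. Its classes are
$$
\{(1),(2)\},\qquad\{(4,2),(4,3)\},\qquad\{(1,1),(2,1),(3,2),(3,3)\},
$$
and seven singletons. Hence $\dim\wt W=4+4+16+7=31$.

On the other hand, $\g''=D_4$, and $M(W)$ has the dimension of the
fundamental $U_q(D_4^{(1)})$-module at the trivalent node. So
$\dim W(u)=29$.

\subsection{Third example: proof of Theorem \ref{main3}}\label{third}

Now $q$ is any non-zero complex number which is not a root of unity.
Let $W$ be as in Theorem \ref{main3}. Denote the orbits $\{1\}$,
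$\{2\}$, $\{3,4\}$ by $1,2,3\in I$. The highest $^L\g$-weight of $W$
is $\Lambda=\omega_1+2\omega_2+\omega_3$. For a graded space $E$ and
$J\subset I$, let $E_J$ be the sum of the components of $E$ with
weights in $\Lambda-\sum_{i\in J}\Z_{\geq0}\alpha_i$. We abbreviate
$Y_{j,q^r}$ to $j_r$.

\begin{lem}\label{small}
We have $\dim\wt W_{\{1,2\}}\leq21$ and $\dim\wt W_{\{2,3\}}\leq64$.
\end{lem}

\begin{proof}
By (R1), $\wt W_{\{1,2\}}$ lies in the $U_q(\wh\sw_3)$-module
$L(2_01_32_6)$. Both $L(2_0)\otimes L(1_3)$ and $L(1_3)\otimes L(2_6)$
have a trivial composition factor. So the $27$-dimensional product
$L(2_0)\otimes L(1_3)\otimes L(2_6)$ has the factors $L(2_6)$ and
$L(2_0)$, besides $L(2_01_32_6)$. This gives the first bound.

Likewise $\wt W_{\{2,3\}}=\wt N$, where $N=L(2_03_34_32_6)$ is a
module over the algebra $U_q(\wh\sw_4)$ of the chain $3-2-4$. It is a
composition factor of
$$
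T=L(2_0)\otimes L(3_3)\otimes L(4_3)\otimes L(2_6).
$$
For any module $E$ over this algebra, $\dim\wt E$ is the constant term
of $\chi_q(E)$ after the substitution $2_r\mapsto1$, $3_r\mapsto x_r$,
$4_r\mapsto x_r^{-1}$. We have
\begin{align*}
\chi_q(L(2_r))&=2_r+2_{r+2}^{-1}3_{r+1}4_{r+1}+3_{r+3}^{-1}4_{r+1}
+3_{r+1}4_{r+3}^{-1}\\
&\qquad+2_{r+2}3_{r+3}^{-1}4_{r+3}^{-1}+2_{r+4}^{-1},\\
\chi_q(L(3_3))&=3_3+3_5^{-1}2_4+2_6^{-1}4_5+4_7^{-1}.
\end{align*}
These become $4+x_{r+1}x_{r+3}+(x_{r+1}x_{r+3})^{-1}$ and
$x_3+2x_5^{-1}+x_7$. Similarly, $\chi_q(L(4_3))$ becomes
$x_3^{-1}+2x_5+x_7^{-1}$. The variable $x_1$ occurs only in the first
factor of $T$, and $x_9$ only in the last. Hence
$$
\dim\wt T=4\cdot(1+4+1)\cdot4=96.
$$
In the same way, the relation
$[L(2_r)][L(2_{r+4})]=[L(2_r2_{r+4})]+1$ shows that $L(2_r2_{r+4})$
has $16-1=15$ invariant monomials.

We claim that $L(2_22_6)$ and $L(2_02_4)$ are composition factors of
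$T$, and that the trivial module occurs in $T$ twice. This gives
$\dim\wt N\leq96-15-15-2=64$.

To prove the claim, we use the multiplicity formula in type $A$
\cite{GV,V}. Encode a fundamental module by a segment $[a,b]$, whose
length is the position of its node in the chain and whose spectral
parameter is $q^{a+b-1}$. Segments of length $4$ encode the trivial
module. A multisegment $\mathbf m$ determines an orbit $O_{\mathbf m}$
in the space of representations of the linearly oriented quiver. The
formula says that the multiplicity of $L(\mathbf m')$ in the product
of the fundamental modules of $\mathbf m$ is the total dimension of
the stalk of $IC(\ol O_{\mathbf m'})$ at a point of $O_{\mathbf m}$.

For $T$ we have $\mathbf m=[0,1]+[2,2]+[1,3]+[3,4]$. The modules
$L(2_22_6)$ and $L(2_02_4)$ correspond to $[0,3]+[1,2]+[3,4]$ and
$[0,1]+[2,3]+[1,4]$. Each is reached from $\mathbf m$ by twice
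replacing a pair of linked segments with their union and intersection.
So $O_{\mathbf m}$ lies in both orbit closures, and both modules
occur.

The trivial module corresponds to $[0,3]+[1,4]$. In the space of
representations
$$
\C\xrightarrow{\,v\,}\C^2\xrightarrow{\,A\,}\C^2
\xrightarrow{\,B\,}\C^2\xrightarrow{\,\phi\,}\C,
$$
its orbit closure is the hypersurface $\phi BAv=0$. On $O_{\mathbf m}$
we have $v\neq0$, $\phi\neq0$, $Av=0$ and $\phi B=0$. Near such a
point, the map $(v,A,B,\phi)\mapsto(Av,\phi B)$ to $\C^4$ is a
submersion. So the hypersurface is locally the product of a smooth
variety and the three-dimensional quadric cone, taken at its vertex.
This cone has a small resolution with exceptional fiber
$\mathbb P^1$. The stalk therefore has dimension $2$.
\end{proof}

\begin{prop}\label{ratio}
Let $M$ be a simple $\UL$-module of highest weight $\Lambda$ with
$\ch M\leq\ch\wt W$. If $Z_{2,c}Z_{2,c'}$ is the part of its highest
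monomial at the node $2$, then $c/c'=q^{\pm2}$.
\end{prop}

\begin{proof}
Write the twisted $q$-character of $M$ as $\pi(\chi_q(V))$, where $V$
is a simple $\Ub$-module. The nodes of $\g''$ over $1,2,3\in I$ form a
chain $1'-2'-3-2''-1''$. The highest monomial of $V$ has one variable
over $1$, one over $3$, and two variables $Y_{j,b}$, $Y_{j',b'}$ with
$j,j'\in\{2',2''\}$.

Suppose that $j\neq j'$. The space $V_{\{1,2\}}$ is a module over
$U_q(\sw_3\oplus\sw_3)$. Its highest weight is that of the adjoint
representation for one summand, and of a three-dimensional
representation for the other. So $\dim M_{\{1,2\}}\geq8\cdot3=24$,
which contradicts Lemma \ref{small}.

Hence $j=j'$, and $c/c'=b/b'$. The space $V_{\{2,3\}}$ is a
$U_q(\sw_4)$-module. Number the nodes of $\sw_4$ starting from $j$, so
that its highest weight is $2\omega_1+\omega_2$. Suppose that
$b/b'\neq q^{\pm2}$. By (R1) at the node $j$, the weight
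$2\omega_1+\omega_2-\alpha_1=2\omega_2$ then has multiplicity $2$. It
has multiplicity $1$ in the irreducible representation of highest
weight $2\omega_1+\omega_2$. So $V_{\{2,3\}}$ contains the irreducible
representations of highest weights $2\omega_1+\omega_2$ and
$2\omega_2$. This gives $\dim M_{\{2,3\}}\geq45+20=65$, which again
contradicts Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $M(W)$ satisfies (ii) and (iii). By (ii) and Lemma
\ref{upper}, $\ch M(W)\leq\ch\wt W$.

We recall the meaning of (iii) from \cite[Section 6.2]{FHR}. An
interpolating character is represented by a sum of monomials with
coefficients in $\Z[\alpha]$, where $\alpha$ is an indeterminate. The
spectral parameters lie in $\mathsf q^\Z t^\Z$. Here $t$ is our $q$,
and $\mathsf q$ is a second parameter. The specialization
$(\mathsf q,\alpha)=(1,d)$ must give $\chi_q(W)$, with $Y_{j,a}$ and
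$Y_{\sigma(j),a}$ identified. The specialization
$(\mathsf q,\alpha)=(e^{\pi\sqrt{-1}/d},0)$ must give the twisted
$q$-character of $M(W)$.

After erasing the roots of unity from the spectral parameters, the
second specialization becomes congruent to the first modulo $d$. The
highest monomial of $W$ has coefficient $1$. Therefore $M(W)$ has a
monomial of weight $\Lambda$ which turns into the highest monomial of
$W$ when the roots of unity are erased.

All weights of $M(W)$ are at most $\Lambda$, so this is the highest
monomial of a composition factor $M$. Its two spectral parameters at
the node $2$ have ratio $q^{6}$ times a root of unity. By Proposition
\ref{ratio}, the ratio equals $q^{\pm2}$. This is impossible, since
$q$ is not a root of unity.
\end{proof}

\begin{rem}
The multisegment of $N$ is that of Leclerc's imaginary vector
\cite{L}. For $\g=B_4$ there is also a counterexample which needs no
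intersection cohomology. Take $W=L(2_01_32_6)$ in the standard
labeling of $D_5$. The subdiagram $\{1,2\}$ gives $21<24$, as above.
On the subdiagram $\{2,3,4,5\}$, the product $L(2_0)\otimes L(2_6)$ of
two vector representations has $36$ invariant monomials. One of them
belongs to a trivial factor. So $64<65$ is replaced by
$35<36=\dim(S^2\C^6\oplus\Lambda^2\C^6)$, and the rest of the proof is
unchanged.\qed
\end{rem}

\subsection{Conclusion}

Statement (i) is false in every type. Statement (ii) holds for the
modules of Theorem \ref{main1}(2), but (ii) and (iii) together are
false in general. For an arbitrary symmetric module, what survives is
the virtual representation of Theorem \ref{main1}(1).

We leave three questions open. We do not know whether (ii) and (iii)
can fail in types $C_n$, $n\geq2$, and $G_2$. We do not know whether
(ii) holds for all $W$ if $M(W)$ is only required to have the same
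highest weight as $W$, with unrelated spectral parameters. Finally, we
expect Theorem \ref{main2} to extend to products of KR modules, for
which we lack an analogue of Lemma \ref{cyclic}.

\end{document}
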